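\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\hh}{,\hspace{0.5cm}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title{Remarks on the smallest area of a black-hole horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When one mouth of a traversable wormhole falls into a black hole, the area of the event horizon can decrease. Frolov found numerically that for a Schwarzschild black hole the decrease reaches $43\%$. We determine how large it can be. Without energy conditions or symmetry, we derive an exact expression for the infimum of the horizon area over all spacelike Cauchy surfaces to the future of a given one. It shows that a single wormhole can remove an arbitrarily large fraction of the area of a Schwarzschild or subextremal Kerr--Newman black hole, and up to one half of the area of a five-dimensional spherical one. On the advanced-time slices used by Frolov we prove that the maximal decrease lies between $50.2\%$ and $57\%$, which corrects the numerical value. On these slices the sharp bound for charged black holes is $2/3$, and $N$ wormholes can reduce the Schwarzschild area by a factor of order $N^2$.
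\end{abstract}

\section{By way of introduction}

In 1971 Hawking showed that the area $A$ of an event horizon does not decrease \cite{Hawking}. Bekenstein took the resemblance to the second law of thermodynamics literally and proposed that this area measures an entropy \cite{Bekenstein}, now written as $S_{BH}=A/4l_{Pl}^2$. He reached this idea by dropping objects into black holes in gedanken experiments.

An essay written by Frolov in memory of Bekenstein ends with one more such experiment \cite{Frolov}. The object dropped is a mouth of a tiny wormhole. It leaves the mass and the gravitational field practically unchanged, and yet a large part of the horizon area disappears for a while. The present remarks are about how far this experiment can be pushed.

\section{Puzzles of the horizon area}

\subsection{What is left of the area theorem?}

Hawking's theorem assumes the null energy condition. It was proved for horizons that are not smooth by Chru\'sciel, Delay, Galloway and Howard \cite{CDGH} (see also \cite{Minguzzi}). Lesourd replaced the energy condition by an averaged one \cite{Lesourd}. Kontou and Sacchi allowed the area to shrink and bounded the rate of its decrease by curvature integrals along the generators \cite{KS}. These results are inequalities. They do not tell us which values of the area are actually reached.

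\subsection{A wormhole makes the horizon smaller}

Frolov and Novikov observed that everything in the past of an infalling mouth can be seen from outside through the wormhole, so that the event horizon is displaced \cite{FN}. Visser and Hochberg remarked, without an estimate, that a swarm of wormholes can almost remove the horizon \cite{VH}. Frolov \cite{Frolov} considered a point-like mouth that reaches the Schwarzschild singularity. He computed the relative deficit
\be\label{def}
\Delta_n=1-A/A_H
\ee
on surfaces of constant advanced time. Here $A_H$ is the area of the undistorted horizon and $D=n+2$ is the spacetime dimension. His numerical result for $D=4$ is $\max\Delta_2\approx0.43$. Later Dias, Frassino, Paccoia and Rocha traced the horizon for a wormhole of finite size and an infinitely large black hole \cite{Dias}. We know of no improvement of the $43\%$ figure.

\subsection{On which slice is the area measured?}

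All cross-sections of a stationary horizon have the same area. This is not so for a distorted horizon, where even the topology of a section depends on the slicing \cite{Siino,GR}. One can therefore ask two questions. How small can the area be on any slice? How small does it become on the slices of constant advanced time?

Section~\ref{gen} answers the first question for a general event horizon, see (\ref{main}). In Section~\ref{worm} this answer is evaluated for the wormhole experiment. The second question is the subject of Section~\ref{adv}.

\section{Smallest area of an event horizon}\label{gen}

\subsection{Generators and their area elements}

Let us consider a smooth globally hyperbolic spacetime $\M$ of dimension $n+2$. No field equations or energy conditions are imposed. By a \emph{slice} we mean a smooth spacelike Cauchy surface. We use three results of Bernal and S\'anchez \cite{BS1,BS2}, valid in any such spacetime:
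\begin{itemize}
\item[(i)] slices exist;
\item[(ii)] each slice is the level $T=0$ of a smooth function $T$ with timelike gradient, all of whose levels are slices;
\item[(iii)] each compact acausal spacelike submanifold, connected or not, is contained in a slice.
\end{itemize}

Let $X$ be an open set that contains its own past. We call it the exterior, and $H=\partial X$ the horizon. We assume that each point of $H$ lies on a future-inextendible null geodesic contained in $H$, called a generator. This is the standard property of an event horizon. We fix a slice $\Sigma_0=\{T=0\}$ and assume that the part of $H$ between $\Sigma_0$ and any later level of $T$ is compact. Denote by $A(\Sigma)$ the area ($n$-dimensional Hausdorff measure) of $H\cap\Sigma$. We want to find
\be
A_{\min}=\inf\{A(\Sigma):\ \Sigma\subset I^+(\Sigma_0)\}\,.
\ee

No two points of $H$ can be joined by a timelike curve, while a broken causal curve can be deformed into a timelike one. This gives the following rule.
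\begin{itemize}
\item[(R)] Let $z$ be a point of a generator other than its past endpoint. Then $z$ lies on no other generator, and all points of $H\cap J^-(z)$ lie on this one.
\end{itemize}

Since $H$ need not be smooth, the area element requires some care. We follow the idea of \cite{CDGH}. Fix $\bar T>0$ and label the generators present at time $\bar T$ by the points $y$ where they cross the level $\bar T+1$. These points form a compact set $Y$.

Near $y$ the horizon lies between the future light cone of an earlier point of the generator and the past light cone of a later one. The two cones are tangent at $y$, and their curvatures are bounded uniformly in $y$. Hence, if $H$ is written locally as the graph of a function $h$, then
\be
|h({\bf x})-h({\bf y})-\nabla h({\bf y})\cdot({\bf x}-{\bf y})|\le C|{\bf x}-{\bf y}|^2
\ee
for all ${\bf y}$ representing points of $Y$ and all nearby ${\bf x}$. Apply this to two such points ${\bf y},{\bf y}'$, with ${\bf x}$ ranging over a ball of radius $|{\bf y}-{\bf y}'|$ about ${\bf y}$. It follows that $\nabla h$, and with it the direction of the generator, is Lipschitz on $Y$. The set $Y$ itself lies in a Lipschitz $n$-surface, and has a finite area measure $dy$.

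Let $c(y,T)$, $0\le T\le\bar T$, be the point at time $T$ of the null geodesic labelled by $y$. We continue the geodesic even after it has left $H$ towards the past. The map $c$ is Lipschitz. For almost every $y$ its derivatives along $Y$ are $n$ Jacobi fields orthogonal to the ray. Denote by $J(y,T)$ the volume they span. This function is bounded, and it is continuous in $T$.

Suppose a slice cuts the ray $y$ at time $\tau(y)$. The tangent vectors of the cut differ from the Jacobi fields by multiples of the null tangent, which does not change their scalar products. By the area formula for Lipschitz maps, the area of the cut, counted with multiplicity, is
\be\label{cut}
\int J(y,\tau(y))\,dy\,.
\ee
Thus $dA_T=J(y,T)\,dy$ is the area element carried by a generator. It does not depend on the level used for labelling.

Let $Y_0\subset Y$ be the compact set of generators that are on $H$ already at $T=0$, and put
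\be
A_{\bar T}=\int_{Y_0}\ \min_{0\le T\le\bar T}J(y,T)\,dy\,.
\ee
This quantity is non-increasing in $\bar T$. Any slice $\Sigma\subset I^+(\Sigma_0)$ cuts all the generators of $Y_0$ before some finite time $\bar T$, and by (R) it cuts them at distinct points. Hence
\be\label{low}
A(\Sigma)\ge\lim_{\bar T\to\infty}A_{\bar T}\,.
\ee
So far this is Hawking's argument. What is new is that a single slice can cut almost every old generator near its narrowest place, and at the same time miss almost all the generators that join the horizon later.

\subsection{Slices with a prescribed past and future}

Let $F_-$ and $F_+$ be compact subsets of $\{T<\bar T\}$ and $\{T>0\}$, respectively, with $J^+(F_+)\cap F_-=\emptyset$. Then
\be
P=\{T\le0\}\cup J^-(F_-)\hh Q=\{T\ge\bar T\}\cup J^+(F_+)
\ee
are closed and disjoint. The first contains its past and the second its future. So a causal curve between two points of $\M'=\M\setminus(P\cup Q)$ stays in $\M'$, and $\M'$ is globally hyperbolic.

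An inextendible causal curve of $\M$ begins in $P$ and ends in $Q$. It therefore meets $\M'$ in exactly one arc, and this arc is inextendible in $\M'$. Hence a slice of $\M'$, which exists by (i), is also a slice of $\M$. It has $P$ in its past and $Q$ in its future. Similar constructions are used in \cite{BS2,FV}.

\subsection{The lower bound is sharp}\label{sharp}

Fix $\bar T$ and $\varepsilon>0$. For almost every $y\in Y_0$ there is an interval with rational ends in $(0,\bar T)$ on which $J(y,\cdot)$ exceeds its minimum by at most $\varepsilon$. There are countably many such intervals. So we can choose finitely many disjoint compact sets $Y_i\subset Y_0$, which cover $Y_0$ up to measure $\varepsilon$, and times $0<T_i^-<T_i^+<\bar T$ such that
\be
J(y,T)\le\min_{[0,\bar T]}J(y,\cdot)+\varepsilon\qquad\mbox{for }y\in Y_i,\quad T_i^-\le T\le T_i^+\,.
\ee
We also choose a relatively open set $U$, $Y_0\subset U\subset Y$, such that $U\setminus Y_0$ has measure less than $\varepsilon$. Let us put
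\be
F_-=\bigcup_i c(Y_i,T_i^-)\hh
F_+=\bigcup_i c(Y_i,T_i^+)\ \cup\ \Big[H\cap c\big(Y\setminus U,[0,\bar T]\big)\Big]\,.
\ee
These are compact subsets of $H$. The set $F_+$ lies in $T>0$, because the rays outside $Y_0$ are not on $H$ at $T=0$.

Suppose a point $z\in F_+$ lies in $J^-(c(y,T_i^-))$ for some $y\in Y_i$. By (R), $z=c(y,T)$ with $0<T\le T_i^-$. The generator $y$ extends back to $T=0$, so, again by (R), $z$ lies on no other generator. But $F_+$ contains no such point of the generator $y$. Thus $J^+(F_+)\cap F_-=\emptyset$, and the previous subsection provides a slice $\Sigma$.

This slice lies in $0<T<\bar T$. It meets $H$ only on generators from $U$, and it cuts those from $Y_i$ between $T_i^-$ and $T_i^+$. Equation (\ref{cut}) gives
\be
A(\Sigma)\le A_{\bar T}+\varepsilon\int_Ydy+2\varepsilon\sup J\,.
\ee
We let $\varepsilon\to0$ and then $\bar T\to\infty$. Together with (\ref{low}) this proves the following statement.

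\medskip
\noindent\emph{The infimum of the horizon area over the slices to the future of $\Sigma_0$ is}
\be\label{main}
A_{\min}=\int\ \inf_{T>0}dA_T\,,
\ee
\emph{where the integral is taken over the generators that meet $\Sigma_0$, and the infimum is taken along each generator separately.}
\medskip

This formula applies, in particular, to a smooth globally hyperbolic spacetime with a wormhole of finite size. Suppose that, for $D=4$, the boundary of the world tube of a mouth has the metric $-\alpha^2d\tau^2+\varrho^2d\omega_2^2$ with constant $\varrho$. Being achronal, $H$ meets each line of constant angles at most once, so its intersection with this boundary has area at most $4\pi\varrho^2$. The generators that enter the mouth after $\Sigma_0$ thus contribute at most $4\pi\varrho^2$ to (\ref{main}), however large their initial area is.

\section{Wormhole and entropy of a stationary black hole}\label{worm}

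\subsection{The model}

As in \cite{Frolov}, we represent the mouths by two timelike world lines with identified points, and neglect their gravitational field. The background is a non-extremal stationary black hole with exterior $X_0$ and horizon $H_0$. If there is an inner horizon, we keep only the globally hyperbolic region bounded by it. One mouth stays outside. The other falls in and remains traversable until an event $p$ at radius $r_*$. The exterior then becomes
\be
X=X_0\cup I^-(p)\,.
\ee

Let $\Sigma_0$ be a slice that precedes $p$ and cuts $H_0$ at the advanced time $v_0$. We apply Section~\ref{gen} to the background with $J^+(p)$ removed. This spacetime is globally hyperbolic, and its slices are the slices of the background that pass before $p$. The compactness assumption holds because $H_0$ has compact sections and $J^-(p)\cap J^+(\Sigma_0)$ is compact.

The horizon $H=\partial X$ has two kinds of generators. Those of the first kind belong to $H_0$ and have constant area element. Those of the second kind run into $p$, where their area element tends to zero. Equation (\ref{main}) becomes
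\be\label{shadow}
A_{\min}={\rm Area}\big[(H_0\cap\Sigma_0)\setminus I^-(p)\big]\,.
\ee
A slice that does not precede $p$ also cuts all generators of the first kind, so it cannot give a smaller area.

The slices that approach (\ref{shadow}) can be chosen to pass through the two mouths at identified moments. Let $p'$ be the event of the outer mouth identified with $p$. We assume that it is later than $\Sigma_0$ and spacelike separated from $p$, so that the wormhole is not a time machine at this moment. In Section~\ref{sharp} take just two sets $Y_i$, one for each kind of generators. Cut the first kind just after $\Sigma_0$ and the second close to $p$.

Then the closed set $P$ contains neither $p$ nor $p'$. So it also misses a pair $Z$ of slightly earlier identified events, which are still spacelike separated. We choose $\bar T$ larger than the values of $T$ on $Z$, and only then choose $U$. Since $Z\subset X$ and $J^+(F_+)$ does not meet $X$, we have $Z\subset\M'$. By (iii) there is a slice of $\M'$ through $Z$.

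Let us call a generator of $H_0$ \emph{visible} if some of its points lie in $I^-(p)$. All its earlier points then lie there too. In the rest of this section we consider an old black hole, that is, the limit $v_0\to-\infty$. In this limit (\ref{shadow}) is the area carried by the invisible generators.

\subsection{Causal curves in the interior of a spherical black hole}

The metric of a spherical, possibly charged, black hole is
\be
ds^2=-f\,dv^2+2\,dv\,dr+r^2d\omega_n^2\hh
f=\Big(1-\frac{r_+^{n-1}}{r^{n-1}}\Big)\Big(1-\frac{r_-^{n-1}}{r^{n-1}}\Big)\,.
\ee
For zero charge $r_-=0$ and $r_+=r_g$. Between the horizons let us put $t=v-\int dr/f$ and $d\eta=-dr/(r\sqrt{|f|})$, with $\eta(r_+)=0$. Then
\be\label{prod}
ds^2=r^2(d\gamma^2+d\omega_n^2)\hh d\gamma^2=-d\eta^2+b^2dt^2\hh b^2=|f|/r^2\,,
\ee
\be\label{eta}
\frac{r^{n-1}-r_-^{n-1}}{r_+^{n-1}-r_-^{n-1}}=\cos^2\frac{(n-1)\eta}{2}\,.
\ee
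We denote by $\eta_*$ the value of $\eta$ at $p$, and by $\chi$ the corresponding value of (\ref{eta}). The angle $\theta$ is measured from the direction of $p$.

Along any causal curve $|d\theta|\le d\eta$, so a generator with $\theta\ge\eta_*$ is invisible. Conversely, let $\theta<\eta_*$. A timelike curve of constant $t$, traced back from $p$, reaches this angle at some $r<r_+$. From there a radial ray $v={\rm const}$ leads back to $H_0$. So the visible generators form the cap $\theta<\eta_*$.

The limiting size $\pi/(n-1)$ of this cap is known from \cite{Frolov}, and for $D=4$ from \cite{HP,HM}. Combining the cap with (\ref{shadow}), we obtain
\be\label{sph}
\frac{A_{\min}}{A_H}=\frac{\int_{\eta_*}^{\pi}\sin^{n-1}\theta\,d\theta}{\int_0^{\pi}\sin^{n-1}\theta\,d\theta}\hh
\eta_*=\frac{2}{n-1}\arccos\sqrt{\chi}\,.
\ee
In four dimensions this reads
\be\label{four}
\frac{A_{\min}}{A_H}=\chi=\frac{r_*-r_-}{r_+-r_-}\,.
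\ee

\medskip
\noindent\emph{For a Schwarzschild black hole $A_{\min}=4\pi r_gr_*$. As the mouth approaches the singularity, or the inner horizon of a charged black hole, the supremum of the deficit over all slices tends to $1$ for $D=4$, to $1/2$ for $D=5$, and to $5/32$ for $D=6$.}
\medskip

The mouth need not survive to a region of large curvature. If it is destroyed at $r_*=r_g/4$, the deficit already comes arbitrarily close to $75\%$.

\subsection{Rotating black hole}

Between the horizons the Kerr--Newman metric can be written as
\be
ds^2=\frac{|\Delta_r|}{\rho^2}(dt-a\sin^2\!\theta\,d\phi)^2
+\frac{\sin^2\!\theta}{\rho^2}\big[(r^2+a^2)d\phi-a\,dt\big]^2+\rho^2(d\theta^2-d\eta^2)\,.
\ee
Here $\Delta_r=(r-r_+)(r-r_-)$, $\rho^2=r^2+a^2\cos^2\theta$, and $\eta$ and $\chi$ are given by (\ref{eta}) with $n=2$. The angle $\theta$ is now measured from the rotation axis, and $p$ has $\theta=\theta_p\le\pi/2$. The region visible to an observer in this geometry is discussed in \cite{HM}.

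Let $\Omega=a/(r_+^2+a^2)$ and $\psi=\phi-\Omega t$. Trace an ingoing principal null ray back from a point $(t,r,\theta,\phi)$. It arrives at a generator of $H_0$ with the same $\theta$, whose azimuthal label is $\psi$ plus a function of $r$. The area element of $H_0$ is that of a round sphere in these labels.

Causal curves again obey $|d\theta|\le d\eta$, and curves of constant $t$ and $\phi$ with $|d\theta|<d\eta$ are timelike. If $p$ is on the axis, the previous argument applies without change and gives (\ref{four}).

For general $\theta_p$, a curve traced back from $p$ can go to either pole and leave it along any meridian. This shows that all generators with $\theta<\eta_*-\theta_p$, or with $\pi-\theta<\eta_*-(\pi-\theta_p)$, are visible. The others lie in the band $|\theta-(\pi-\theta_p)|\le\pi-\eta_*$. For $\eta_*\ge\pi/2$ this band covers at most the fraction $\sin\eta_*\le2\sqrt\chi$ of the sphere, while for $\eta_*<\pi/2$ one has $2\sqrt\chi>1$. So in all cases
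\be\label{band}
A_{\min}\le2\sqrt{\chi}\,A_H\,.
\ee

Away from the axis, rotation gives more. Let $a>0$ and consider curves with $\theta=\theta_p$ and $a\,dt=(r^2+a^2)d\phi$. They are timelike when $|d\phi|<a|dr|/|\Delta_r|$, that is, when
\be
|d\psi|<\Omega\,\frac{r_++r}{r-r_-}\,|dr|\,.
\ee
Follow them back from $p$ to a radius $r_1$. Since $r>r_-$, they reach all values of $\psi$ modulo $2\pi$ provided
\be
\Omega(r_++r_-)\ln\frac{r_1-r_-}{r_*-r_-}>\pi\,.
\ee
If, in addition, $\eta(r_1)>\pi-\theta_p$, they can be continued at constant $t$ and $\phi$ to any value of $\theta$. By (\ref{eta}), a radius $r_1$ with both properties exists when
\be\label{total}
\chi<\sin^2\frac{\theta_p}{2}\ \exp\Big[-\frac{\pi}{\Omega(r_++r_-)}\Big]\,.
\ee
In this case every generator is visible.

\medskip
\noindent\emph{For a subextremal Kerr--Newman black hole $A_{\min}\to0$ as $r_*\to r_-$, whatever the trajectory of the mouth. On the axis $A_{\min}=\chi A_H$. Under the condition (\ref{total}), $A_{\min}=0$ although the mouth does not reach the inner horizon.}

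\section{Area on the advanced-time slices}\label{adv}

We now return to the null surfaces $v=v_0$ used in \cite{Frolov}, and put $D=4$, $a=0$. The metric induced on such a surface is $r^2d\omega_2^2$. The horizon is a graph $r=R(\omega)$ over the unit sphere, and its area is $\int R^2d\omega$.

Let $x=r/r_+$, and denote by $\sigma(x)$ the fraction of the sphere $(v_0,x)$ that lies in $X$. Writing $1-R^2/r_+^2$ as the integral of $2x$ from $R/r_+$ to $1$, we get
\be\label{layer}
\Delta_2(v_0)=\int 2x\,\sigma(x)\,dx\,,
\ee
where the integral is over the interior. By (\ref{prod}), a point lies in $I^-(p)$ exactly when $\theta<\Theta$, where $\Theta$ is its Lorentzian distance to $p$ in the metric $d\gamma^2$. Thus for one mouth
\be
\sigma=\sin^2(\Theta/2)\,.
\ee

\subsection{A concavity property}

Let us take a Schwarzschild black hole with $r_g=1$. Then $x=\cos^2(\eta/2)$ and
\be
b=\frac{\sin(\eta/2)}{\cos^3(\eta/2)}\hh \frac1b\frac{d^2b}{d\eta^2}=\frac3x-1>0\,.
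\ee
The timelike geodesics of $d\gamma^2$ obey $dt/d\eta=\mu/(b\sqrt{b^2+\mu^2})$ with constant $\mu$. This expression increases with $\mu$, so the geodesics through $p$ do not meet again. They define polar coordinates in the past of $p$, in which $d\gamma^2=-d\Theta^2+\xi^2d\beta^2$.

The Jacobi equation is $\partial_\Theta^2\xi=(3/x-1)\xi$, with $\xi=0$ at $\Theta=0$. Hence $\xi$ is convex in $\Theta$, and $\xi\le\Theta\,\partial_\Theta\xi$. Along an affinely parametrized null geodesic of $d\gamma^2$ one has $\ddot\Theta=-\dot\Theta^2\,\partial_\Theta\xi/\xi$. Therefore
\be
\frac{d^2(\Theta^2)}{d\lambda^2}=2\dot\Theta^2\Big(1-\frac{\Theta\,\partial_\Theta\xi}{\xi}\Big)\le0\,,
\ee
where $\lambda$ is the affine parameter and a dot denotes $d/d\lambda$.

The line $v=v_0$ is such a geodesic. On it $d\lambda\propto b^2dt=dx/x^2$, so $\Theta^2$ is concave in $1/x$. For $\Theta\le\pi$, $\sin^2(\Theta/2)$ is an increasing concave function of $\Theta^2$, so $\sigma$ is concave in $1/x$ as well. Equivalently, \emph{the function $x\sigma(x)$ is concave in $x$ on the interval where it is positive}. This property survives the limit in which $p$ moves along the world line to the singularity.

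\subsection{Maximal deficit for a Schwarzschild black hole}

As in \cite{Frolov}, let the mouth reach the singularity at $v=0$, $\theta=0$, and let $v_0<0$. Denote
\be
w(x)=-x-\ln(1-x)=\frac{x^2}2+\frac{x^3}3+\ldots\hh\mbox{so that}\quad t=v+w(x)\,.
\ee
Any causal curve that ends at the same point of the singularity lies in the closure of $X$. Indeed, after an arbitrarily small deformation it becomes timelike and joins the world line of the mouth. Each such curve gives a lower bound on $\sigma$, and we use two families of them.

A curve of the first family follows the null line $t=0$, $x=\sin^2(\theta/2)$ back to a radius $x_1$, and then continues radially. On the radial part $|dt|\le dw$. Hence
\be\label{fam}
\sigma(x)\ge x_1\qquad\mbox{if}\qquad w(x_1)\le|v_0|\le2w(x)-w(x_1)\,.
\ee
Let us choose $v_0=-5/16=-0.3125$. We have
\be
\begin{array}{lll}
w(0.17)=0.01633\,,& w(1/3)=0.07213\,,& w(0.47)=0.16488\,,\\
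w(1/2)=0.19315\,,& w(0.597)=0.31182\,,& w(0.6)=0.31629\,.
\end{array}
\ee
So (\ref{fam}) gives $\sigma(0.47)\ge0.17$, $\sigma(1/2)\ge1/3$ and $\sigma(0.6)\ge0.597$.

The second family is
\be
dv=-kx\,dx\hh d\theta=\sqrt{k(2-k+kx)/x}\;dx\,.
\ee
Substitution into the metric shows that these curves are null. For constant $k$, $\theta$ changes by the increment of
\be
G_k(x)=\sqrt{kx(2-k+kx)}+(2-k)\,{\rm arsinh}\sqrt{\frac{kx}{2-k}}\,.
\ee
Take $k=1$ for $x<1/2$ and $k=1/2$ for $x>1/2$. This curve reaches $x=1$ at $v=-1/8-3/16=v_0$, with
\be
\theta=G_1(\tfrac12)+G_{1/2}(1)-G_{1/2}(\tfrac12)=1.52450+1.82396-1.25796>2.09\,.
\ee
By continuity, the limit of $\sigma(x)$ at $x=1$ exceeds $\sin^2(1.045)>0.748$.

A concave function lies above its chords. Applying the trapezoid rule to (\ref{layer}) with the nodes $0.47$, $0.5$, $0.6$ and $1$, we find
\be\label{lower}
\begin{split}
\Delta_2(-5/16)\ge{}&0.03\,(0.0799+\tfrac16)+0.1\,(\tfrac16+0.3582)\\
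&+0.4\,(0.3582+0.748)>0.502\,.
\end{split}
\ee

Concavity also gives an upper bound for every $v_0$. Define $x_0$ by $w(x_0)=|v_0|$. Since $\Theta\le\pi-\eta$, we have $x\sigma\le x^2$, and by (\ref{fam}) equality holds at $x_0$. A concave function that touches a parabola from below lies under the common tangent, so $x\sigma\le x_0(2x-x_0)$ wherever $\sigma>0$.

Further, $\sigma>0$ requires $2w(x)>|v_0|$. As $2w(x_0/\sqrt2)\le w(x_0)$, this implies $x>x_0/\sqrt2$. Thus
\be\label{upper}
\Delta_2\le\int_{x_0/\sqrt2}^{1}2x_0(2x-x_0)\,dx=2x_0\Big(1-x_0+\frac{\sqrt2-1}{2}\,x_0^2\Big)\,.
\ee
On $[0,1]$ the right-hand side has its maximum $0.5699\ldots$ at $x_0=0.619\ldots$

\medskip
\noindent\emph{In the setting of \cite{Frolov} the maximal deficit obeys}
\be\label{bracket}
0.502<\max_{v_0}\Delta_2(v_0)<0.57\,.
\ee
\medskip

So the black hole loses more than half of its area even on these slices. The quantity (\ref{layer}) is the one defined in \cite{Frolov}, and the ray equations given there agree with the metric used here. The lower value $0.43$ therefore appears to come from the numerical evaluation.

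\subsection{Charge and several mouths}

Let $q=r_-/r_+$, and let $N$ mouths fall in along arbitrary trajectories. For a direction $\omega$ denote by $\theta(\omega)$ the angle to the nearest of their last events, and put $u=\sin^2(\theta/2)$. A visible point has $\theta<\pi-\eta$, so (\ref{eta}) gives
\be\label{card}
R(\omega)/r_+\ge q+(1-q)u\,.
\ee
For one mouth and $q=0$ the limiting curve is the cardioid of \cite{HM}. The set $u\le u_0$ is a union of $N$ caps, and covers at most the fraction $Nu_0$ of the sphere. Hence on every advanced-time slice
\be\label{NN}
\frac{A}{A_H}\ge N\int_0^{1/N}[q+(1-q)u]^2du=q^2+\frac{q(1-q)}{N}+\frac{(1-q)^2}{3N^2}\,.
\ee

For $N=1$ and $0<q<1$ this bound is sharp. Let $t_p$ be the value of $t$ at $p$, and consider the slice $v_0=t_p$. For a point of this slice with given $r$ and $\theta$, the difference $t-t_p$ does not depend on $r_*$. If $\theta<\pi-\eta(r)$, a timelike curve of constant $t$ leads from this point to $\theta=0$ at some radius $r_1>r_-$. It can be continued radially to $p$ as soon as
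\be
\int_{r_*}^{r_1}\frac{dr}{|f|}>|t-t_p|\,,
\ee
and the integral diverges as $r_*\to r_-$. So in this limit (\ref{card}) becomes an equality at every angle, and $A/A_H\to(1+q+q^2)/3$.

For $q=0$ the dependence on $N$ in (\ref{NN}) is also the right one. Let $N>4$ and define $\delta$ by $\sin^2(\delta/4)=1/N$. Choose a maximal set of directions with mutual angles greater than $\delta$. The caps of radius $\delta/2$ around them are disjoint, so there are at most $N$ of them. By maximality, $u\le\sin^2(\delta/2)\le4/N$ everywhere.

Let mouths reach the singularity in these directions at $v=0$, and take $|v_0|=w(4/N)$. The first family of curves of the previous subsection shows that the whole sphere $x=4/N$ lies in the closure of $X$. Hence $R\le4r_g/N$.

\medskip
\noindent\emph{For one mouth and a charged black hole, the supremum of the deficit on advanced-time slices is $(1-q)(2+q)/3$. It tends to $2/3$ as $q\to0$. For $N>4$ mouths and a Schwarzschild black hole, the infimum of $A/A_H$ on these slices lies between $1/(3N^2)$ and $16/N^2$.}
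\medskip

The last statement makes the remark of Visser and Hochberg \cite{VH} quantitative. Comparison with (\ref{bracket}) shows that the limits $q\to0$ and $r_*\to r_-$ do not commute. The value $2/3$ relies on the exact geometry near the inner horizon, whose instability we have ignored.

If the entropy is identified with the area of the event horizon, the paradox of \cite{Frolov} thus takes its strongest possible form in four dimensions. One wormhole of negligible mass leaves no fixed positive fraction of the entropy protected, although the area is again $A_H$ on all late slices. The remark after (\ref{main}) shows that a small mouth is no obstacle to this, since the generators it swallows are squeezed to its own size.

Let us finally state the limits of these results. The explicit formulas use the same test-wormhole model as \cite{Frolov}. Such a short wormhole is excluded if the achronal averaged null energy condition holds, as discussed in \cite{Dias}. We have not determined the exact value of the maximum in (\ref{bracket}), and we have computed areas only. Whether the entropy of matter, or a bound on the flow of information through the throat, restores a second law is a question that (\ref{main}) does not answer.

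\begin{thebibliography}{99}
\bibitem{Hawking} S.~W. Hawking, Phys. Rev. Lett. {\bf 26}, 1344 (1971).
\bibitem{Bekenstein} J.~D. Bekenstein, Phys. Rev. D {\bf 7}, 2333 (1973).
\bibitem{Frolov} V.~P. Frolov, Remarks on black hole entropy, arXiv:1805.04562.
\bibitem{CDGH} P.~T. Chru\'sciel, E. Delay, G.~J. Galloway and R. Howard, Regularity of horizons and the area theorem, Ann. Henri Poincar\'e {\bf 2}, 109 (2001), arXiv:gr-qc/0001003.
\bibitem{Minguzzi} E. Minguzzi, Area theorem and smoothness of compact Cauchy horizons, arXiv:1406.5919.
\bibitem{Lesourd} M. Lesourd, Hawking's area theorem with a weaker energy condition, arXiv:1711.06480.
\bibitem{KS} E.-A. Kontou and V. Sacchi, A generalization of the Hawking black hole area theorem, arXiv:2303.06788.
\bibitem{FN} V.~P. Frolov and I.~D. Novikov, Phys. Rev. D {\bf 48}, 1607 (1993).
\bibitem{VH} M. Visser and D. Hochberg, Generic wormhole throats, arXiv:gr-qc/9710001, Sec.~2.1.
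\bibitem{Dias} J.~M. Dias, A.~M. Frassino, V.~D. Paccoia and J.~V. Rocha, Black hole-wormhole collisions and the emergence of islands, arXiv:2304.06098.
\bibitem{Siino} M. Siino, Topological appearance of event horizon, arXiv:gr-qc/9803099.
\bibitem{GR} M. Gadioux and H.~S. Reall, Creases, corners and caustics: properties of non-smooth structures on black hole horizons, arXiv:2303.15512.
\bibitem{BS1} A.~N. Bernal and M. S\'anchez, On smooth Cauchy hypersurfaces and Geroch's splitting theorem, Commun. Math. Phys. {\bf 243}, 461 (2003), arXiv:gr-qc/0306108.
\bibitem{BS2} A.~N. Bernal and M. S\'anchez, Further results on the smoothability of Cauchy hypersurfaces and Cauchy time functions, Lett. Math. Phys. {\bf 77}, 183 (2006), arXiv:gr-qc/0512095, Theorems 1.1 and 1.2 and the remark closing Sec.~4.
\bibitem{FV} C.~J. Fewster and R. Verch, Quantum fields and local measurements, Commun. Math. Phys. {\bf 378}, 851 (2020).
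\bibitem{HP} A.~J.~S. Hamilton and G. Polhemus, The edge of locality: visualizing a black hole from the inside, arXiv:0903.4717.
\bibitem{HM} A.~J.~S. Hamilton and T. McMaken, Black hole singularity is a surface not a point, arXiv:2608.21590.
\end{thebibliography}

\end{document}
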